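\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm, right=3cm, bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{ques*}{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dist}{\operatorname{dist}}

\title[Convex Subsets without Removable Points]{Convex Subsets of Spherical Buildings without Removable Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Centre Conjecture for convex subsets of spherical buildings was proved in dimension at most two by Balser and Lytchak. In the compact case, their proof rests on the fact that a convex subset of diameter less than $\pi$ has a removable point. We show that this fails in higher dimension, in every thick spherical building of sufficiently large rank. The same buildings contain convex polyhedra of diameter less than $\pi$ for which the Krein--Milman theorem fails. We also prove that every finite simplicial complex is homeomorphic to the intersection of a convex polyhedron of diameter less than $\pi$ with the boundary of a supporting hemisphere.
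\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The Centre Conjecture of Tits first appeared in geometric invariant theory \cite{Mum65}, as a way to attach a canonical destabilizing filtration to an unstable point. In its strong form, it predicts that a closed convex subset of a spherical building is either a subbuilding or contains a point fixed by all of its symmetries. Kempf \cite{Kem78} settled the case needed for instability, and Bate--Martin--R\"ohrle \cite{BMR12} extended his method. For convex subcomplexes of thick buildings, the conjecture is a theorem of M\"uhlherr--Tits, Leeb--Ramos-Cuevas and Ramos-Cuevas \cite{MT06,LRC11,RC13}. For arbitrary convex subsets, Balser--Lytchak \cite{BL05} proved it in dimension at most two.

The idea of \cite{BL05} is to shrink the convex subset equivariantly. A point is called removable if arbitrarily small neighbourhoods of it can be cut off without destroying convexity, and a minimal invariant subset of positive dimension has no such point. Balser and Lytchak show that a compact convex subset of dimension at most two without removable points contains a pair of antipodes, and even a circle, and they deduce the existence of a centre from this. They point out that their argument breaks down in dimension greater than two. This leaves the following question, which is implicit in their paper.

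\begin{ques*}
Does every nonempty compact convex subset of diameter less than $\pi$ in a spherical building have a removable point? Is it the closed convex hull of its extreme points?
\end{ques*}

In a round sphere, the answer is yes, by the Krein--Milman theorem. That theorem also holds for compact convex subsets of ${\rm CAT}(0)$ spaces, and hence of Euclidean buildings, by B\"uhler \cite{Buh06}. Monod \cite{Mon16} showed that it fails for bounded noncompact ${\rm CAT}(0)$ spaces.

We answer both parts of the question in the negative, with examples in a finite building. We do not settle the Centre Conjecture itself: our examples have centres. They show that the step of \cite{BL05} which produces antipodes is false in higher dimension.

\subsection{Main result}
A subset $C$ of a spherical building is \emph{convex} if it contains the geodesic between any two of its points at distance less than $\pi$. A point of $C$ is \emph{extreme} if it is not an inner point of a nonconstant geodesic in $C$. Following \cite[\S 4.1]{BL05}, a point $x$ of a closed convex subset $C$ is \emph{$r$-removable} if it is not in the closed convex hull of $\{y \in C \, | \, d(x,y)=r\}$, and it is \emph{removable} if it is $r$-removable for every $r>0$. Denote by $\Delta_n$ the spherical join of $n$ sets of three points, which is the building of ${\rm SL}_2(\mathbb{F}_2)^n$.

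\begin{thm}[Theorem \ref{thm_main}]\label{thm_intro}
Let $n=7360$. There exist a convex polyhedron $C \subseteq \Delta_n$ of diameter less than $\pi$ and a nonempty finite union $E \subseteq C$ of geodesic arcs with the following properties.
\begin{enumerate}
\item Every point of $E$ is an inner point of one of the arcs.
\item The closed convex hull of the extreme points of $C$ is disjoint from $E$.
\item The closed convex hull $C'$ of $E$ has no removable points. More precisely, there is $r_0>0$ such that no point of $C'$ is $r$-removable for any $0<r \leq r_0$.
\end{enumerate}
\end{thm}

We have not tried to minimize $n$. The set $C$ lies in a hemisphere, and $E$ is its intersection with the equator. It is easy to find arcs satisfying (1), and the difficulty is to control their closed convex hull. In \S\ref{sect_cones}, we do this for two lines with a criterion for convexity (Propositions \ref{prop_criterion} and \ref{prop_local}). We deduce that every union of linear subspaces defined by equations of the form $ab=0$ is the equator of a convex cone (Theorem \ref{thm_global}). In \S\ref{sect_main}, we choose such a union of planes and cut each plane down to a sector. The sectors are assembled from closed quadrilaterals, modelled on the four-point configuration of Aumann--Hart and Tartar in the theory of separately convex functions \cite{AH86,Tar93}. On the two-sphere, systems of arcs ending on each other were studied by Viglietta \cite{Vig22}.

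In \S\ref{sect_eg}, we obtain further examples.
\begin{enumerate}
\item Subsets as in Theorem \ref{thm_intro} exist in every thick spherical building of rank at least $14720$ (Corollary \ref{cor_thick}). For general linear groups, we describe them as cones of filtrations.
\item Every finite simplicial complex is homeomorphic to the equator of a convex polyhedron of diameter less than $\pi$ in some $\Delta_n$ (Theorem \ref{thm_faces}).
\item An extreme point of a compact convex subset of a spherical building need not be removable (Corollary \ref{cor_extreme}).
\end{enumerate}

In \S\ref{sect_centre}, we show that the Krein--Milman theorem holds inside an open hemisphere, and that our examples have radius exactly $\pi/2$.

\section{Convex Cones in Products of Tripods}\label{sect_cones}

We work in the Euclidean cone over $\Delta_n$, which is a product of tripods. Its basic properties are collected in \S\ref{subsect_tripods}, and the criterion for convexity is proved in \S\ref{subsect_criterion}. We apply the criterion to a pair of lines in \S\ref{subsect_local}, and pass to unions of subspaces in \S\ref{subsect_global}. For cones, joins and ${\rm CAT}(0)$ spaces, see \cite{BH99}.

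\subsection{Products of Tripods}\label{subsect_tripods}
The \emph{tripod} $\T$ is the union of three closed half-lines $\ell_+,\ell_1,\ell_2$ glued at their origin $0$. The product $\T^n$ with the $\ell^2$-metric is the Euclidean cone over $\Delta_n$, and we identify $\Delta_n$ with its unit sphere. A path in $\T^n$ is a geodesic of constant speed exactly when all of its coordinates are. A product of $n$ half-lines is called an \emph{orthant}.

Closed convex subsets of $\Delta_n$ correspond to closed convex cones in $\T^n$. We call such a cone \emph{pointed} if $0$ is not the midpoint of two of its nonzero points. Since $\Delta_n$ is compact, a cone is pointed exactly when the corresponding subset has diameter less than $\pi$.

A cone is \emph{polyhedral} if it is a finite union of finitely generated convex cones, each contained in an orthant. The corresponding subset of $\Delta_n$ is called a \emph{polyhedron}. A closed set is polyhedral as soon as it is described in each orthant by a finite Boolean combination of homogeneous linear inequalities.

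For $x=(x_1,\dots,x_n) \in \T^n$, we define
\begin{align*}
h_i(x) := \begin{cases} |x_i| & \text{if } x_i \in \ell_+, \\ -|x_i| & \text{if } x_i \in \ell_1 \cup \ell_2, \end{cases}
\qquad h := (h_1,\dots,h_n), \qquad g := h_1+\dots+h_n.
\end{align*}
Each $h_i$ is concave along geodesics. On a flat of the form $\prod_i (\ell_+ \cup \ell_{k_i})$ with $k_i \in \{1,2\}$, the map $h$ is an isometry onto $\R^n$. The symbols $\|\cdot\|$ and $\dist$ on $\R^n$ always refer to the maximum norm.

\begin{defn}
Let $P \subseteq \T^n$ be a closed convex cone on which $g \geq 0$. The \emph{equator} of $P$ is the set $P^0 := \{x \in P \, | \, g(x)=0\}$.
\end{defn}

The equator is not convex in general, because $g$ is only concave.

\begin{lem}\label{lem_convex}
Let $\psi: \R^n \rightarrow \R$ be a maximum of finitely many linear forms whose coefficients are at most $M$. Then $\psi \circ h - Mg$ is convex on $\T^n$.
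\end{lem}

\begin{proof}
It is a maximum of functions $\sum_i (c_i-M)h_i$ with $c_i - M \leq 0$.
\end{proof}

\begin{lem}\label{lem_equator}
Let $P$ be a polyhedral convex cone on which $g \geq 0$.
\begin{enumerate}
\item There is $K>0$ such that $\dist(h(x),h(P^0)) \leq Kg(x)$ for all $x \in P$.
\item If $h(P^0) \cap -h(P^0) = \{0\}$, then $P$ is pointed.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), write $x$ as a nonnegative combination of the generators of one of the finitely many pieces of $P$. The terms on which $g$ vanishes add up to a point of $P^0$. The coefficient of any other generator $\rho$ is at most $g(x)/g(\rho)$.

For (2), suppose that $0$ is the midpoint of $x,y \in P$. Concavity gives $h_i(x)+h_i(y) \leq 0$ for all $i$, while $g(x) \geq 0$ and $g(y) \geq 0$. Hence $x,y \in P^0$ and $h(x)=-h(y)$. It follows that $x=y=0$.
\end{proof}

\subsection{A Criterion for Convexity}\label{subsect_criterion}
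Our cones will be defined by inequalities, each of which is imposed only on a part of the space.

\begin{prop}\label{prop_criterion}
Let $P \subseteq \T^n$ be closed and convex. Let $F_1,\dots,F_m$ be closed subsets of $P$, and let $\varphi_1,\dots,\varphi_m$ be continuous convex functions on $P$. Define
\begin{align*}
\Phi(x) := \max \big( \{0\} \cup \{\varphi_i(x) \, | \, x \in F_i\} \big).
\end{align*}
Suppose that $x$ lies in the interior of $F_i$ relative to $P$ whenever $x \in F_i$ and $\varphi_i(x)=\Phi(x)>0$. Then $\{\Phi=0\}$ is closed and convex.
\end{prop}

\begin{proof}
The function $\Phi$ is nonnegative and upper semicontinuous, so it is continuous at its zeros. Let $\Phi(x)>0$, and let $I$ be the set of indices $i$ with $x \in F_i$ and $\varphi_i(x)=\Phi(x)$. For $i \in I$, the set $F_i$ is a neighbourhood of $x$. For $i \notin I$, either $F_i$ misses a neighbourhood of $x$, or $\varphi_i(x)<\Phi(x)$. Therefore $\Phi=\max_{i \in I}\varphi_i$ near $x$.

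Thus $\Phi$ is continuous, and it is locally convex where it is positive. Take a geodesic whose endpoints are zeros of $\Phi$. On a maximal open subinterval where $\Phi>0$, the function $\Phi$ would be convex with boundary values zero. So there is no such subinterval.
\end{proof}

\subsection{Local Construction}\label{subsect_local}
Let $a,b$ be the coordinates on $\R^2$. For $\sigma=(\sigma_1,\sigma_2) \in \{\pm 1\}^2$, we consider the linear forms
\begin{align*}
p_\sigma := 2\sigma_1 a + \sigma_2 b, \qquad q_\sigma := \sigma_1 a + 2\sigma_2 b.
\end{align*}
These eight forms have sum zero, and they define an injective linear map $f_0: \R^2 \rightarrow \R^8$. We use them to label the coordinates $x_{p_\sigma},x_{q_\sigma}$ of $\T^8$.

Let $X:=\{ab=0\}$ be the union of the two axes. We define $\iota_0: X \rightarrow \T^8$ by $h \circ \iota_0=f_0$ together with the following rule. The coordinates with $h_i<0$ lie on $\ell_1$ for points $(a,0)$, and they lie on $\ell_2$ for points $(0,b)$.

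\begin{prop}\label{prop_local}
There is a polyhedral convex cone $P_X \subseteq \T^8$ on which $g \geq 0$ and whose equator is $\iota_0(X)$.
\end{prop}

\begin{proof}
For $x \in \T^8$, define $a=a(x)$ and $b=b(x)$ by requiring that $f_0(a,b)$ is the orthogonal projection of $h(x)$ onto $f_0(\R^2)$. Explicitly,
\begin{align*}
a = \frac{1}{20}\sum_\sigma \sigma_1 (2h_{p_\sigma}+h_{q_\sigma}), \qquad b = \frac{1}{20}\sum_\sigma \sigma_2 (h_{p_\sigma}+2h_{q_\sigma}).
\end{align*}
The entries of an orthogonal projection matrix have absolute value at most $1$. By Lemma \ref{lem_convex},
\begin{align*}
P := \{ x \in \T^8 \, | \, \|h(x)-f_0(a,b)\| \leq g(x) \}
\end{align*}
is a convex cone. It contains $\iota_0(X)$, and $g \geq 0$ on it. We take the following six closed subsets of $P$ and six functions:
\begin{align*}
F_1 &:= \{x \, | \, x_{q_\sigma} \in \ell_1 \text{ for some } \sigma\}, & \varphi_1 &:= |b|-4g, \\
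F_2 &:= \{x \, | \, x_{p_\sigma} \in \ell_2 \text{ for some } \sigma\}, & \varphi_2 &:= |a|-4g, \\
F_\sigma &:= \{x \, | \, x_{p_\sigma} \in \ell_1, \ x_{q_\sigma} \in \ell_2\}, & \varphi_\sigma &:= -\tfrac{1}{2}(\sigma_1 a+\sigma_2 b)-4g.
\end{align*}
The functions are convex by Lemma \ref{lem_convex}. Define $\Phi$ as in Proposition \ref{prop_criterion}. We verify the hypothesis of that proposition.

Consider $x \in P$ with $\max(|a|,|b|)>4g(x)$. This inequality holds whenever $\Phi(x)>0$. After scaling, $\max(|a|,|b|)=1$, and so
\begin{align*}
\|h(x)-f_0(a,b)\|<\tfrac14.
\end{align*}
Choose $\tau$ with $\tau_1a=-|a|$ and $\tau_2b=-|b|$. Then $p_\tau(a,b) \leq -1$ and $q_\tau(a,b) \leq -1$, so $x_{p_\tau}$ and $x_{q_\tau}$ are nonzero points of $\ell_1 \cup \ell_2$. Hence at least one of the following holds:
\begin{enumerate}
\item[(i)] $x_{q_\tau} \in \ell_1$, and $x$ is interior to $F_1$;
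\item[(ii)] $x_{p_\tau} \in \ell_2$, and $x$ is interior to $F_2$;
\item[(iii)] $x$ is interior to $F_\tau$, and $\varphi_\tau(x)=\frac12(|a|+|b|)-4g(x)$.
\end{enumerate}
In all three cases,
\begin{equation}\label{eq_lower}\tag{$\ast$}
\Phi(x) \geq \min(|a|,|b|)-4g(x).
\end{equation}
Moreover, if $x_{q_\sigma}=0$ for some $\sigma$, then $|\sigma_1a+2\sigma_2b|<\frac14$, which forces
\begin{equation}\label{eq_wall}\tag{$\ast\ast$}
|a|=1, \qquad \tfrac38<|b|<\tfrac58.
\end{equation}

Suppose that $x$ is a non-interior point of $F_1$. Then some $x_{q_\sigma}$ vanishes, so $|a|>|b|$ by \eqref{eq_wall}. Since (i) fails, (ii) or (iii) holds, and either one gives $\Phi(x)>\varphi_1(x)$. The case of $F_2$ is symmetric.

Suppose that $x$ is a non-interior point of $F_\sigma$. Then $x_{q_\sigma}=0$ or $x_{p_\sigma}=0$, and by symmetry we may assume the former. By \eqref{eq_wall},
\begin{align*}
\tfrac12|\sigma_1a+\sigma_2b| = \tfrac14|\sigma_1a+q_\sigma(a,b)| < \tfrac{5}{16} < \min(|a|,|b|).
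\end{align*}
Now \eqref{eq_lower} gives $\Phi(x)>\varphi_\sigma(x)$. By Proposition \ref{prop_criterion}, the cone $P_X:=\{\Phi=0\}$ is closed and convex, and it is polyhedral by its definition.

It remains to find the equator. For $a \neq 0$, the point $\iota_0(a,0)$ has no coordinate in $\ell_2$. It therefore lies in none of the six subsets except $F_1$, and $\varphi_1$ vanishes at it. By symmetry, $\iota_0(X) \subseteq P_X^0$.

Conversely, let $x \in P_X^0$ be nonzero. Then $h(x)=f_0(a,b)$, and $ab=0$ by \eqref{eq_lower}. Say $b=0$. Since $\varphi_2(x)>0$, we have $x \notin F_2$. Thus $x_{p_\sigma} \in \ell_1$ whenever $\sigma_1a<0$. For these $\sigma$ we also have $\varphi_\sigma(x)>0$, so $x \notin F_\sigma$ and $x_{q_\sigma} \in \ell_1$. Hence $x=\iota_0(a,0)$.
\end{proof}

\subsection{Global Construction}\label{subsect_global}
Let $V$ be a finite-dimensional real vector space, and let $a_1,b_1,\dots,a_m,b_m$ be linear forms spanning $V^*$. We define
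\begin{align*}
A := \{v \in V \, | \, a_\nu(v)b_\nu(v)=0 \text{ for } 1 \leq \nu \leq m\}.
\end{align*}
The spanning condition is harmless, since one can add pairs of the form $(a,0)$. Put $n=8m$, and define $f: V \rightarrow \R^n$ and $\iota: A \rightarrow \T^n$ by
\begin{align*}
f(v) := \big( f_0(a_\nu(v),b_\nu(v)) \big)_\nu, \qquad \iota(v) := \big( \iota_0(a_\nu(v),b_\nu(v)) \big)_\nu.
\end{align*}
Then $f$ is injective and $h \circ \iota=f$. If $W \subseteq A$ is a linear subspace, then for each $\nu$ one of $a_\nu,b_\nu$ vanishes on $W$. Hence $\iota$ maps $W$ linearly and injectively into a flat of $\T^n$.

\begin{thm}\label{thm_global}
There is a polyhedral convex cone $P_A \subseteq \T^n$ on which $g \geq 0$ and whose equator is $\iota(A)$.
\end{thm}

\begin{proof}
Let $\Pi$ be the orthogonal projection of $\R^n$ onto $f(V)$, and put
\begin{align*}
P_A := \{x \in (P_X)^m \, | \, \|h(x)-\Pi h(x)\| \leq g(x)\}.
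\end{align*}
This is a polyhedral convex cone by Lemma \ref{lem_convex} and Proposition \ref{prop_local}, and its equator contains $\iota(A)$. Let $x \in P_A^0$. Then $h(x)=f(v)$ for some $v \in V$. Since $g(x)$ is a sum of $m$ nonnegative terms, one for each factor $P_X$, the $\nu$-th component of $x$ is $\iota_0(w_\nu)$ with $w_\nu \in X$. The injectivity of $f_0$ gives $w_\nu=(a_\nu(v),b_\nu(v))$. Therefore $v \in A$ and $x=\iota(v)$.
\end{proof}

\section{Convex Subsets without Removable Points}\label{sect_main}

We now prove Theorem \ref{thm_intro}. In \S\ref{subsect_sectors}, we define a union $\Gamma$ of plane sectors which has neither free boundary rays nor opposite vectors. In \S\ref{subsect_equations}, we show that Theorem \ref{thm_global} applies to the union of the planes spanned by these sectors. In \S\ref{subsect_subset}, we cut the resulting equator down to $\Gamma$.

\subsection{A Configuration of Sectors}\label{subsect_sectors}
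Let $Q:=\Z/4 \times \Z/4$. The first entry of an element of $Q$ is called its \emph{level}. For $\alpha=(c,i) \in Q$ and $k \in \Z/4$, we write $\alpha k:=(c+1,k)$. Let
\begin{align*}
V := \bigoplus_{\alpha \in Q} V_\alpha,
\end{align*}
where $V_\alpha$ has basis $e_{\alpha,1},e_{\alpha,2},e_{\alpha,3}$, and put $e_{\alpha,0}:=0$. The \emph{support} of $v \in V$ is the set of $\alpha$ whose component $v_\alpha$ is nonzero. For $\alpha \in Q$ and $k,j \in \Z/4$, we define
\begin{align*}
u_{\alpha,k} := e_{\alpha,k+1}-e_{\alpha,k}, \qquad s_{\alpha,k,j} := 2u_{\alpha,k}+e_{\alpha k,j}.
\end{align*}
No two of the $256$ vectors $s_{\alpha,k,j}$ are proportional, and they satisfy
\begin{equation}\label{eq_rel}\tag{$\bullet$}
s_{\alpha,k,j+1}=s_{\alpha,k,j}+u_{\alpha k,j}, \qquad s_{\alpha,k,0}=2u_{\alpha,k}.
\end{equation}
We consider the planes
\begin{align*}
W_{\alpha,k,j} := \{ t\, s_{\alpha,k,j}+r\, u_{\alpha k,j} \, | \, t,r \in \R\}.
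\end{align*}
The part of such a plane where $t,r \geq 0$ is called its \emph{sector}. Let $A$ be the union of the planes, and let $\Gamma$ be the union of the sectors.

We need some linear forms on $V$. Let $y_{\alpha,1},y_{\alpha,2},y_{\alpha,3}$ be the coordinates on $V_\alpha$, and choose linear forms $z_{\alpha,k}$ on $V_\alpha$ with $z_{\alpha,k}(u_{\alpha,k})=\frac12$. For $\beta \in Q$, we put
\begin{align*}
t_\beta := \sum_{(\alpha,k) \,:\, \alpha k=\beta} z_{\alpha,k}, \qquad y_{\beta,0} := t_\beta-y_{\beta,1}-y_{\beta,2}-y_{\beta,3}.
\end{align*}
Let $\beta=\alpha k$ and $v=t s_{\alpha,k,j}+r u_{\beta,j}$. Then $v_\alpha=2tu_{\alpha,k}$ and $v_\beta=(t-r)e_{\beta,j}+re_{\beta,j+1}$, and the other components vanish. Thus $t_\alpha(v)=0$ and $t_\beta(v)=t$, and at $v$ we have
\begin{equation}\label{eq_coord}\tag{$\star$}
y_{\alpha,k}=-2t, \qquad y_{\alpha,k+1}=2t, \qquad y_{\beta,j}=t-r, \qquad y_{\beta,j+1}=r.
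\end{equation}
The remaining forms $y_{\alpha,l}$ and $y_{\beta,l}$, with $l \in \Z/4$, vanish at $v$.

\begin{lem}\label{lem_sectors}
\begin{enumerate}
\item A vector lying in two of the planes is a multiple of some $s_{\alpha,k,j}$.
\item The planes containing $s_{\alpha,k,j}$ are $W_{\alpha,k,j-1}$, $W_{\alpha,k,j}$ and, if $j=0$, the planes $W_{\alpha',k',k}$ with $\alpha'k'=\alpha$. It lies in the sector of each of them.
\item A vector of $\Gamma$ lies in the sector of every plane containing it, and $\Gamma \cap -\Gamma=\{0\}$.
\item Every nonzero vector of $\Gamma$ lies in the relative interior of a sector.
\end{enumerate}
\end{lem}

\begin{proof}
Let $v \in W_{\alpha,k,j}$ be nonzero, and put $\beta=\alpha k$. Suppose first that the support of $v$ is $\{\alpha,\beta\}$. The support determines $\alpha$ and $k$, and $t \neq 0$. By \eqref{eq_coord}, the vector $v$ also determines $j$, unless $r=0$ or $r=t$. In these cases, $v=ts_{\alpha,k,l}$ for some $l \neq 0$, and it lies exactly in $W_{\alpha,k,l-1}$ and $W_{\alpha,k,l}$.

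Otherwise the support is a single element. It is $\{\beta\}$ when $t=0$, and then $v=ru_{\beta,j}$. It is $\{\alpha\}$ when $(j,r)=(0,0)$ or $(j,r)=(3,t)$, and then $v=2tu_{\alpha,k}$. Together with \eqref{eq_rel}, this proves (1) and (2).

Statement (3) follows from (1) and (2), because a sector contains no line. For (4), the boundary rays of the sectors are spanned by vectors $s_{\alpha,k,j}$. By \eqref{eq_rel}, each of these is interior to the sector of $W_{\alpha,k,j-1}$.
\end{proof}

\subsection{An Equivalent Description}\label{subsect_equations}
Consider the following equations on $V$, where $l,l' \in \{1,2,3\}$:
\begin{enumerate}
\item[(E1)] $y_{\alpha,l}\,y_{\alpha',l'}=0$, for distinct $\alpha,\alpha' \in Q$ whose levels have the same parity;
\item[(E2)] $y_{\alpha k,l}\,\zeta=0$, where $\zeta$ runs over a basis of the linear forms on $V_\alpha$ vanishing at $u_{\alpha,k}$;
\item[(E3)] $y_{\beta,0}\,y_{\beta,2}=0$ and $y_{\beta,1}\,y_{\beta,3}=0$, for $\beta \in Q$.
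\end{enumerate}
There are $56 \cdot 9+64 \cdot 6+16 \cdot 2=920$ equations, and their linear factors span $V^*$.

\begin{lem}\label{lem_equations}
The set of solutions of {\rm (E1)--(E3)} is $A$.
\end{lem}

\begin{proof}
A vector of $W_{\alpha,k,j}$ has support in $\{\alpha,\alpha k\}$, and its $\alpha$-component is a multiple of $u_{\alpha,k}$. Thus it satisfies (E1) and (E2). It satisfies (E3) for $\beta \in \{\alpha,\alpha k\}$ by \eqref{eq_coord}, and for the other $\beta$ because $y_{\beta,1}=y_{\beta,2}=0$.

Conversely, let $v$ be a nonzero solution. By (E1), its support contains at most one element of even level and at most one of odd level. So it is $\{\beta\}$ or $\{\alpha,\beta\}$ with $\beta=\alpha k$. In the first case, we choose any $(\alpha,k)$ with $\alpha k=\beta$. By (E2), we have $v_\alpha=2tu_{\alpha,k}$ for some $t \in \R$, and then $t_\beta(v)=t$. The four numbers $y_{\beta,l}(v)$ have sum $t$. By (E3), they vanish outside two consecutive indices $j,j+1$. Therefore $v=ts_{\alpha,k,j}+ru_{\beta,j}$ with $r=y_{\beta,j+1}(v)$.
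\end{proof}

\subsection{The Convex Subset}\label{subsect_subset}
We apply Theorem \ref{thm_global} with $n=8 \cdot 920=7360$. From now on, we identify $V$ with $f(V) \subseteq \R^n$, so that $h \circ \iota$ is the identity of $A$.

For a pair $\omega=(\alpha,k)$, let $A_\omega$ be the union of the four planes $W_{\alpha,k,j}$ and the four planes $W_{\alpha',k',k}$ with $\alpha'k'=\alpha$. Let $B_\omega$ be the union of all the other planes, and let $\lambda_\omega$ be a linear extension of $y_{\alpha,k+1}$ to $\R^n$.

The plane $W_{\alpha,k,j}$ occurs in $A_\omega$ exactly for $\omega=(\alpha,k)$ and $\omega=(\alpha k,j)$. By \eqref{eq_coord}, the two corresponding forms $\lambda_\omega$ restrict to $2t$ and $r$. Hence Lemma \ref{lem_sectors} (3) gives
\begin{equation}\label{eq_Gamma}\tag{$\dagger$}
\Gamma=\{v \in A \, | \, \lambda_\omega(v) \geq 0 \text{ whenever } v \in A_\omega\}.
\end{equation}

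\begin{lem}\label{lem_domination}
If $v \in A_\omega \cap B_\omega$ and $\lambda_\omega(v)<0$, then there is $\omega'$ such that $v \notin B_{\omega'}$ and $\lambda_{\omega'}(v)=2\lambda_\omega(v)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem_sectors} (1), we have $v=ts_{\alpha,k,j}$. Put $\omega':=(\alpha,k)$. Then $\lambda_{\omega'}(v)=2t$, and $v \notin B_{\omega'}$ by Lemma \ref{lem_sectors} (2). In particular $\omega \neq \omega'$. The same lemma leaves three possibilities for $\omega$. If $\omega=(\alpha k,j)$, then $\lambda_\omega(v)=0$. If $j=0$ and $\omega=(\alpha',k')$ with $\alpha'k'=\alpha$, then again $\lambda_\omega(v)=0$. So $\omega=(\alpha k,j-1)$, and $\lambda_\omega(v)=t$.
\end{proof}

\begin{prop}\label{prop_cut}
There is a pointed polyhedral convex cone $P_\Gamma \subseteq P_A$ whose equator is $\iota(\Gamma)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem_equator} (1), there is $K>0$ such that $\dist(h(x),A) \leq Kg(x)$ on $P_A$. We define
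\begin{align*}
F_\omega &:= \{x \in P_A \, | \, \dist(h(x),A_\omega) \leq Kg(x)\}, \\
G_\omega &:= \{x \in P_A \, | \, \dist(h(x),B_\omega) \leq Kg(x)\}.
\end{align*}
These two closed sets cover $P_A$, so a non-interior point of $F_\omega$ lies in $G_\omega$. For large $M$, the functions
\begin{align*}
\varphi_\omega := -\lambda_\omega \circ h-Mg
\end{align*}
are convex by Lemma \ref{lem_convex}. We show that Proposition \ref{prop_criterion} applies if $M$ is large enough.

We fix three constants which do not depend on $M$. Let $N$ bound the norms of the forms $\lambda_\omega$. Let $L$ be such that, for all $\rho \geq 0$, a point within distance $K\rho$ of two of the planes is within distance $L\rho$ of their intersection. The vectors $v$ in Lemma \ref{lem_domination} lie on finitely many rays, so there is $\delta>0$ such that
\begin{align*}
\dist(v,B_{\omega'}) \geq \delta\|v\|, \qquad \lambda_\omega(v)-\lambda_{\omega'}(v) \geq \delta\|v\|
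\end{align*}
for all $v,\omega,\omega'$ as in that lemma. We require $M>NL$ and
\begin{align*}
\frac{N(K+L+2NL)}{M-NL}<\delta.
\end{align*}

Let $x \in F_\omega \cap G_\omega$ with $\varphi_\omega(x)>0$. Choose $v \in A_\omega \cap B_\omega$ with $\|h(x)-v\| \leq Lg(x)$. Then
\begin{align*}
N\|v\| \geq -\lambda_\omega(v)>(M-NL)g(x) \geq 0.
\end{align*}
Thus Lemma \ref{lem_domination} gives a pair $\omega'$, and $(K+L+2NL)g(x)<\delta\|v\|$. It follows that
\begin{align*}
\dist(h(x),B_{\omega'}) &\geq \delta\|v\|-Lg(x)>Kg(x), \\
\varphi_{\omega'}(x)-\varphi_\omega(x) &\geq \delta\|v\|-2NLg(x)>0.
\end{align*}
The first inequality shows that $x \notin G_{\omega'}$, so $x \in F_{\omega'}$. The second then shows that $\Phi(x)>\varphi_\omega(x)$.

By Proposition \ref{prop_criterion}, $P_\Gamma:=\{\Phi=0\}$ is a closed convex cone. It is polyhedral because the maximum norm is. For $v \in A$, we have $\iota(v) \in F_\omega$ exactly when $v \in A_\omega$. So the equator is $\iota(\Gamma)$ by \eqref{eq_Gamma}. Finally, $P_\Gamma$ is pointed by Lemma \ref{lem_equator} (2) and Lemma \ref{lem_sectors} (3).
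\end{proof}

We put
\begin{align*}
C:=P_\Gamma \cap \Delta_n, \qquad E:=\iota(\Gamma) \cap \Delta_n,
\end{align*}
and let $C'$ be the closed convex hull of $E$. Since $\iota$ is linear on each plane, the sectors give geodesic arcs of length less than $\pi$ whose union is $E$. The points of $E$ given by the vectors $s_{\alpha,k,j}$ are called \emph{nodes}. By \eqref{eq_rel}, each node is an inner point of the arc between two other nodes.

\begin{thm}\label{thm_main}
The set $C$ is a convex polyhedron of diameter less than $\pi$, and the sets $C$, $E$, $C'$ have the three properties in Theorem \ref{thm_intro}.
\end{thm}

\begin{proof}
The first assertion is Proposition \ref{prop_cut}, and property (1) is Lemma \ref{lem_sectors} (4).

An extreme point of $C$ is proportional to a generator of one of the finitely many pieces of $P_\Gamma$. So there are only finitely many extreme points, and by (1) none of them lies in $E=C \cap \{g=0\}$. Hence, for some $\gamma>0$, they all lie in the cone $\{x \, | \, g(x) \geq \gamma|x|\}$, where $|x|=d(0,x)$. This cone is closed and convex, and it is disjoint from $E$. This proves (2).

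Let $r_0$ be half of the smallest distance between two nodes. Take $x \in C'$ and $0<r \leq r_0$. Let $B$ be the open ball of radius $r$ around $x$, and let $D$ be the closed convex hull of $\{y \in C' \, | \, d(x,y)=r\}$. Consider the closed set
\begin{align*}
D':=D \cup (C' \setminus B).
\end{align*}
A geodesic between two points of $D'$ lies in $C'$. Each component of its intersection with $B$ has both endpoints in $D$, and hence lies in $D$. So $D'$ is convex. The ball $B$ contains at most one node, and that node lies on the arc between two other nodes. Therefore $D'$ contains all nodes, and thus $D'=C'$. It follows that $x \in D$, which proves (3).
\end{proof}

\section{Examples}\label{sect_eg}

In \S\ref{subsect_thick} and \S\ref{subsect_filtered}, we transport Theorem \ref{thm_main} to other buildings. In \S\ref{subsect_faces}, we show that equators can have arbitrary topology, and in \S\ref{subsect_extreme}, we separate extreme points from removable points.

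\subsection{Thick Buildings}\label{subsect_thick}
We use the following standard fact \cite[\S 3]{KL97}. Let $S$ be the sphere spanned by a simplex $\tau$ in an apartment of a spherical building. Then the union of all apartments containing $S$ is a convex subset, and it is isometric to the spherical join of $S$ with the link of $\tau$.

\begin{cor}\label{cor_thick}
Every thick spherical building of rank at least $14720$ contains compact convex subsets isometric to $C$ and $C'$.
\end{cor}

\begin{proof}
Let $n=7360$. The Coxeter diagram is a forest with at least $2n$ vertices, so it has a set $J$ of $n$ pairwise non-adjacent vertices. The link of a simplex of cotype $J$ is a join of $n$ discrete sets, each with at least three points. It therefore contains a convex copy of $\Delta_n$. By the fact above, so does the building.
\end{proof}

\subsection{Filtered Vector Spaces}\label{subsect_filtered}
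For general linear groups, the embedding can be written down directly. Let $\mathbb{K}$ be any field and $n=7360$. The sum of two decreasing $\R$-filtrations of $\mathbb{K}^{2n}$ is given by
\begin{align*}
(F+F')^c:=\sum_{a+b=c}F^a \cap F'^b.
\end{align*}
In a basis which splits both filtrations, this operation adds the weights.

Label three distinct lines of $\mathbb{K}^2$ by $\ell_+,\ell_1,\ell_2$. To the point at distance $t$ on a half-line of $\T$, we attach the filtration with weight $t$ on the corresponding line and weight $-t$ on the quotient. Taking direct sums, we embed $\T^n$ in the space of filtrations of $\mathbb{K}^{2n}$, and the sum of two filtrations becomes twice their midpoint.

Thus $P_\Gamma$ is a closed cone of filtrations which is stable under sums, and in which a sum of nontrivial filtrations is never trivial. Nevertheless, by \eqref{eq_rel}, it contains $256$ pairwise non-proportional filtrations, each of the form $F+\frac12F'$ for two of the others. No such family exists among filtrations with a common splitting, because a pointed finitely generated cone in a vector space has an extreme generator.

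\subsection{Arbitrary Equators}\label{subsect_faces}
In a round sphere, a convex subset of diameter less than $\pi$ meets the boundary of a supporting hemisphere in a convex set. In a building, the topology of this intersection is unrestricted.

\begin{thm}\label{thm_faces}
For every finite simplicial complex $\Sigma$, there are $n$ and a convex polyhedron $C_\Sigma \subseteq \Delta_n$ of diameter less than $\pi$ such that $g \geq 0$ on $C_\Sigma$ and $C_\Sigma \cap \{g=0\}$ is homeomorphic to $\Sigma$.
\end{thm}

\begin{proof}
After barycentric subdivision, $\Sigma$ is a flag complex. Let $V$ have one coordinate $y_i$ for each vertex $i$. Let $A$ be defined by the equations $y_iy_j=0$ for distinct non-adjacent vertices, and let $P_A$ be given by Theorem \ref{thm_global}. Identify $V$ with $f(V)$, and extend the $y_i$ linearly to $\R^n$. For large $M$,
\begin{align*}
P:=\{x \in P_A \, | \, -y_i(h(x)) \leq Mg(x) \text{ for all } i\}
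\end{align*}
is a polyhedral convex cone by Lemma \ref{lem_convex}. Its equator is the image under $\iota$ of $\{v \in A \, | \, y_i(v) \geq 0 \text{ for all } i\}$, which is the cone over $\Sigma$. By Lemma \ref{lem_equator} (2), $P$ is pointed. We take $C_\Sigma:=P \cap \Delta_n$.
\end{proof}

\subsection{Extreme Points which are not Removable}\label{subsect_extreme}
For compact convex subsets of dimension at most two, a point which is not removable is an inner point of a geodesic \cite[\S 1]{BL05}. This step also fails in general.

\begin{cor}\label{cor_extreme}
In the spherical join $\{p\} * C' \subseteq \Delta_{n+1}$, the point $p$ is extreme but not removable.
\end{cor}

\begin{proof}
The point $p$ is extreme because $C'$ has diameter less than $\pi$. Let $0<r<\pi/2$, and let $D$ be the closed convex hull of the points at distance $r$ from $p$. Suppose that $p \notin D$. For each node $e$, let $x_e$ be the point of $D$ on the geodesic from $p$ to $e$ which is closest to $p$. Choose $e$ with $d(p,x_e)$ maximal. It is an inner point of the arc between two nodes $e',e''$. The join of $p$ with this arc is a spherical triangle. In this triangle, the geodesic from $x_{e'}$ to $x_{e''}$ crosses the geodesic from $p$ to $e$ at a distance from $p$ less than $\max(d(p,x_{e'}),d(p,x_{e''}))$. This contradicts the choice of $e$ and $x_e$.
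\end{proof}

\section{Relation to the Centre Conjecture}\label{sect_centre}

We finish by locating our examples with respect to the known fixed point results. The \emph{radius} of a subset $Y$ is $\inf_{p \in Y}\sup_{y \in Y}d(p,y)$. On the Euclidean cone over a spherical building, we write $\langle x,y \rangle:=|x||y|\cos\angle(x,y)$. For a unit vector $p$, the function $\langle p,\cdot \rangle$ is minus a Busemann function, and hence concave. The usual proof of the Krein--Milman theorem (compare \cite{Buh06}) gives the following.

\begin{prop}\label{prop_open}
Let $Y$ be a compact convex subset of a spherical building, contained in the open ball of radius $\pi/2$ around a point $p$. Then $Y$ is the closed convex hull of its extreme points.
\end{prop}

\begin{proof}
Let $D$ be the closed convex cone generated by $0$ and the extreme points of $Y$. Suppose that the maximum $m$ of $d(y,D)/\langle p,y \rangle$ over $Y$ is positive, and let $Z \subseteq Y$ be the set where it is attained. The function $d(\cdot,D)-m\langle p,\cdot \rangle$ is convex and nonpositive on the cone over $Y$. Hence a geodesic of $Y$ with an inner point in $Z$ lies in $Z$. In an open ball of radius $\pi/2$, the distance from the centre does not attain its maximum at an inner point of a nonconstant geodesic. So a point of $Z$ farthest from $p$ is extreme in $Y$. It then lies in $D$, contrary to $m>0$.
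\end{proof}

\begin{prop}\label{prop_radius}
The sets $C$ and $C'$ have radius $\pi/2$, and each contains a point fixed by all of its isometries.
\end{prop}

\begin{proof}
Let $Y$ be $C$ or $C'$. If $E$ were contained in an open ball of radius $\pi/2$, a point of $E$ farthest from the centre could not be an inner point of an arc of $E$. So the radius of $Y$ is at least $\pi/2$.

Let $\eta \in (\ell_+)^n$ be the point with all coordinates of length $1$, so that $g=\langle \eta,\cdot \rangle$. Let $q$ be the nearest point to $\eta$ in the cone over $Y$. For $y \in Y$ and $t>0$, we have
\begin{align*}
d(\eta,ty)^2 \geq d(\eta,q)^2+d(q,ty)^2.
\end{align*}
Letting $t \rightarrow \infty$ gives $\langle q,y \rangle \geq g(y) \geq 0$. Moreover, $g$ does not vanish on $Y$. Indeed, for distinct $\alpha,\alpha'$ of the same level, the points $\iota(u_{\alpha,0})$ and $\iota(u_{\alpha',0})$ have components $\iota_0(1,0)$ and $\iota_0(0,1)$ in the factor of the equation $y_{\alpha,1}y_{\alpha',1}=0$, so $g>0$ at their midpoint. Hence $q \neq 0$, and $Y$ lies within distance $\pi/2$ of $q/|q| \in Y$.

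The last assertion follows from \cite[Proposition 1.4]{BL05}: a finite-dimensional ${\rm CAT}(1)$ space of radius at most $\pi/2$ has a circumcentre fixed by every isometry.
\end{proof}

\begin{rem}
Thus the Krein--Milman theorem holds for compact convex subsets of radius less than $\pi/2$, and it can fail at radius $\pi/2$ even when there are no antipodes. Theorem \ref{thm_main} does not say that $C'$ has no extreme points, since extreme points need not be removable. We do not know whether a compact convex subset of diameter less than $\pi$ in a spherical building must have at least one. We also do not know the smallest dimension of an example without removable points; by \cite{BL05}, it is at least three.
\end{rem}

\end{document}
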